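# Spike timing and resonance in memristive networks on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract—** Memristive nanowire networks produce spike-like voltage transients. Recent simulations of one network showed that these spikes resonate with a sinusoidal input, at a frequency thought to be accessible only empirically. This work proves the resonance for the same threshold model. At large input amplitude $A$, a network resonates from every initial state unless its graph satisfies an explicit balance condition, and both the frequency and the height of the peak are of order $A$. The resonance curve is a semicircle-weighted integral of a DC response. This formula is established on both flanks of the curve and, for series-parallel graphs, at all frequencies. For sharply switching junctions, the frequency $\omega_c=A/(d\,x_{\rm crit})$, with $d$ the graph distance between the electrodes, is the inverse of the DC path formation time on every graph. It also maximizes the voltage at which the first path forms, and it is the cutoff for forced periodic conduction.

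**Index Terms—** Neuromorphic computing, Memristive dynamics, Nanowire networks, Nonlinear resonance

## I. Introduction

Neuromorphic hardware seeks to compute with the physics of a material, and self-assembled nanowire networks are a prominent candidate. Each crossing of two wires is a memristive junction. Kirchhoff's laws couple the junctions into a nonlinear dynamical system that can be used for reservoir computing (RC) [1]–[3].

Xu, Gottwald and Kuncic [1] recently split the voltage dynamics of such a network into an input-driven term and an intrinsic term, and traced spike-like transients to the latter. In simulations of a 100-node network, they found that spike amplitude peaks at an intermediate input frequency and that RC performance is best just below this resonance. They attributed the peak to an intrinsic timescale, which they concluded can only be found empirically.

Earlier theory treats simpler systems. For ideal memristors, integrating Kirchhoff's laws in time gives a static nonlinear resistor problem [4]–[6]. The response of a single such device depends on amplitude and frequency through their ratio [7], and certain chains can be solved exactly [8]. Static threshold networks start to conduct along a minimal path [9]. Simulations also link the electrode distance to the activation voltage [2] and the switching time [10] of memristive networks. The ideas of time integration and minimal paths are borrowed here. They do not settle the model of [1], in which thresholds, decay and saturation all break the relation between state and flux.

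This study analyzes that model on arbitrary graphs and obtains:

- the path formation time, with explicit error bounds (Theorem 1);
- a proof of resonance for all initial states (Theorem 2);
- a formula for the resonance curve (Theorem 3);
- the cutoff frequency for forced periodic conduction (Theorem 4).

All results are analytical. The explicit inequalities hold at finite amplitude, while the closed forms are large-amplitude limits.

## II. Methods

### A. Network Circuit Model

The network is a connected graph with $E$ oriented edges. One node is held at voltage $V(t)$ and another is grounded. A shortest path between these electrodes has $d$ edges. The conductances $g_e$ are measured in units of the ON value, and $G=\operatorname{diag}(g_e)$.

Let $B$ be the incidence matrix without the electrode columns. Let $\mathbf s$ be the edge voltages when the input has unit potential and all other nodes have zero potential. Kirchhoff's laws read $\mathbf v\in V\mathbf s+\operatorname{ran}B$ and $B^\top G\mathbf v=0$. In the projector form of [1], [11],

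$$\mathbf v=V\mathbf P,\qquad \mathbf P=\mathbf s-KG\mathbf s,\qquad K=B(B^\top GB)^{-1}B^\top. \tag{1}$$

Write $\mathbf p$ and $\Pi$ for $\mathbf P$ and $K$ when all $g_e=1$. Thus $\Pi$ is the orthogonal projector onto $\operatorname{ran}B$, and $\Pi\mathbf p=0$. Edges are oriented so that $p_e\ge0$. On a path or a cut, signs are instead measured along the path or out of the cut.

Three facts about resistor networks will be used [12].

- **(K1)** $|P_e|\le1$, and no edge carries more current than the input terminal.
- **(K2)** $\mathbf P$ minimizes $\mathbf y^\top G\mathbf y$ over $\mathbf y\in\mathbf s+\operatorname{ran}B$.
- **(K3)** $|\partial P_k/\partial\ln g_e|\le1$.

For (K3), differentiating (1) gives $\partial P_k/\partial g_e=-K_{ke}P_e$. Here $K_{ke}$ is the voltage on edge $k$ when a unit current is injected across edge $e$ with the electrodes shorted. The maximum principle gives $|K_{ke}|\le K_{ee}\le1/g_e$.

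### B. Memristor Model

Each junction follows the threshold law of [1], [2],

$$\dot x_e=(|v_e|-V_{\rm set})_+\operatorname{sgn}v_e-q\,(V_{\rm reset}-|v_e|)_+\operatorname{sgn}x_e, \tag{2}$$

with $V_{\rm reset}\le V_{\rm set}$. The state is confined to $[-x_{\max},x_{\max}]$. A junction at a bound is *saturated*, and it leaves the bound when (2) points inward. Decay stops at $x_e=0$, which corresponds to $\operatorname{sgn}0=[-1,1]$.

The conductance $g_e=g(x_e)>0$ is any even Lipschitz function that is nondecreasing in $|x|$ and equals $1$ exactly when $|x|\ge x_{\rm crit}$. This describes a tunneling gap that closes at $x_{\rm crit}$. Let $\kappa$ be the Lipschitz constant of $\ln g$, and let $b=x_{\max}-x_{\rm crit}>0$.

The sign term and the bounds are monotone, so the system is one-sided Lipschitz. Its solutions are therefore unique in forward time and continuous in the initial state [13].

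Define

$$\eta=\max(V_{\rm set},qV_{\rm reset}),\qquad \chi(x)=\int_0^xg,\qquad \psi(x)=x-\chi(x).$$

Then $|\psi|\le\psi_c:=\psi(x_{\rm crit})\le x_{\rm crit}$, and $\chi(x_{\max})\ge b$. The right side of (2) always lies within $\eta$ of $v_e$. An unsaturated junction therefore obeys

$$|\dot x_e-v_e|\le\eta,\qquad \Big|g_ev_e-\tfrac{d}{dt}\chi(x_e)\Big|\le\eta. \tag{3}$$

Since $1-g$ vanishes near the bounds, every junction, saturated or not, obeys

$$\Big|(1-g_e)v_e-\tfrac{d}{dt}\psi(x_e)\Big|\le\eta. \tag{4}$$

These inequalities hold for almost every $t$. The insensitivity of (4) to saturation is what allows estimates for all initial states.

### C. Network Dynamics

Differentiating (1) gives $\dot{\mathbf v}=V\dot{\mathbf P}+\dot V\mathbf P$. The first term equals $-K\dot G\mathbf v$, the intrinsic term of [1].

Let $V=A\sin\omega t$. No formula for spike amplitude is given in [1]. Here it is defined as the peak-to-peak excursion of the intrinsic voltage within a half-cycle, averaged over edges:

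$$a=\frac1E\sum_e\ \sup_{t<t'}\Big|\int_t^{t'}V\,dP_e\Big|. \tag{5}$$

The model is invariant under $(\mathbf x,V)\mapsto(-\mathbf x,-V)$. A negative half-cycle is therefore treated as a positive one with the sign of the state reversed.

Suppose that $w\ge0$ is continuous and that its sets $\{w>c\}$ are intervals. Let $\Delta_cf$ be the increment of a Lipschitz function $f$ across $\{w>c\}$. Fubini's theorem gives

$$\int w\,df=\int_0^{\max w}\Delta_cf\,dc,\qquad\text{so}\qquad\Big|\int w\,df\Big|\le\max w\cdot\operatorname{osc}f. \tag{6}$$

Two reference solutions are needed. The *DC run* $\boldsymbol\xi(\varphi;\mathbf x^0)$ solves

$$d\boldsymbol\xi/d\varphi=\mathbf P(\boldsymbol\xi),\qquad\boldsymbol\xi(0)=\mathbf x^0, \tag{7}$$

subject to the bounds $\pm x_{\max}$. It is the threshold-free response as a function of applied flux, and it satisfies (3) and (4) with $V=1$ and $\eta=0$.

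The *static solution* $\mathbf X(\varphi)$ is defined by

$$\mathbf X\in\varphi\,\mathbf s+\operatorname{ran}B,\qquad B^\top\chi(\mathbf X)=0. \tag{8}$$

It is unique because it minimizes the strictly convex function $\sum_e\int_0^{X_e}\chi$, and it is odd in $\varphi$. Integrating Kirchhoff's laws shows that it solves (7) from rest when the bounds are removed [5], [6].

Set $\lambda=\omega/A$. During a half-cycle, the flux $\Phi(t)=\int_0^tV$ runs from $0$ to $2/\lambda$. The input voltage is then a semicircle in the flux:

$$V=A\,w_\lambda(\Phi),\qquad w_\lambda(\varphi)=\sqrt{\lambda\varphi\,(2-\lambda\varphi)}.$$

This motivates the definition

$$\alpha(\lambda;\mathbf x^0)=\frac1E\sum_e\ \sup_{0\le\varphi<\varphi'\le2/\lambda}\Big|\int_\varphi^{\varphi'}w_\lambda\,dP_e\big(\boldsymbol\xi(\cdot\,;\mathbf x^0)\big)\Big|. \tag{9}$$

Below, constants in $O(\cdot)$ depend only on $\lambda$, the graph, $g$ and $x_{\max}$.

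**Lemma 1.** *If a half-cycle starts within $O(\eta/A)$ of $\mathbf x^0$, then $\mathbf x(t)=\boldsymbol\xi(\Phi(t);\mathbf x^0)+O(\eta/A)$ throughout it, and $a=A\,\alpha(\lambda;\mathbf x^0)+O(\eta)$. Moreover, $\alpha$ is continuous in $\mathbf x^0$.*

*Proof.* By (K3), $\mathbf P$ is $\kappa E$-Lipschitz in the Euclidean norm. The bounds never increase the distance between two states. Gronwall's inequality therefore gives

$$|\mathbf x(t)-\boldsymbol\xi(\Phi(t);\mathbf x^0)|\le\big(|\mathbf x(0)-\mathbf x^0|+\sqrt E\,\eta t\big)\,e^{\kappa E\Phi(t)}. \tag{10}$$

Here $t\le\pi/(\lambda A)$ and $\Phi\le2/\lambda$. Applying (6) to the difference of the two voltage profiles gives the formula for $a$. The same argument with $\eta=0$ gives continuity. ∎

A *symmetric response* is a solution with $\mathbf x(t+\pi/\omega)=-\mathbf x(t)$. One always exists, by Brouwer's theorem applied to the map $\mathbf x(0)\mapsto-\mathbf x(\pi/\omega)$. Write $\langle f\rangle(t)=\frac12\int_{t-\pi/\omega}^tf$ and $\phi=\langle V\rangle=-\lambda^{-1}\cos\omega t$.

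**Lemma 2.** *The model without the bounds $\pm x_{\max}$ has a symmetric response. With $\mathbf y=\langle\mathbf v\rangle$, $\mathbf j=\langle G\mathbf v\rangle$ and $\nu=\pi\eta/2\omega$, every such response satisfies*

$$|y_e-x_e|\le\nu,\qquad|j_e-\chi(x_e)|\le\nu,\qquad\mathbf x=\mathbf X(\phi)+O(\eta/A). \tag{11}$$

*Proof.* In a symmetric response, each $x_e$ vanishes in every half-cycle and moves by at most $(2A+\pi\eta)/\omega$ during it. A symmetric response for a bound larger than this never touches that bound, which proves existence.

The first two estimates follow from (3), since $\langle\dot{\mathbf x}\rangle=\mathbf x$ and $\langle\frac{d}{dt}\chi(\mathbf x)\rangle=\chi(\mathbf x)$. Next, $\mathbf y-\mathbf X(\phi)$ lies in $\operatorname{ran}B$, and $\mathbf j-\chi(\mathbf X(\phi))$ is orthogonal to $\operatorname{ran}B$. Since $g(0)\le\chi'\le1$,

$$g(0)\,|\mathbf y-\mathbf X|^2\le(\chi(\mathbf y)-\chi(\mathbf X))\cdot(\mathbf y-\mathbf X)=(\chi(\mathbf y)-\mathbf j)\cdot(\mathbf y-\mathbf X)\le2\sqrt E\,\nu\,|\mathbf y-\mathbf X|.$$

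This gives the third estimate. ∎

## III. Results & Discussion

### A. Spike-like Dynamics

Spikes are associated in [1] with the formation of a conductance path. To time this event, fix a level $\ell\in(0,x_{\rm crit}]$. A *conductance path* is a path from input to ground on which every $x_e\ge\ell$. Define

$$\delta(t)=E\chi(\ell)+(E+1)\eta t.$$

The *sharp-junction limit* is $\ell\to x_{\rm crit}$ with $g(\ell)\to0$. It describes abrupt switching at a high ON/OFF ratio.

**Theorem 1.** *Let $V\ge0$, and let $J(t)$ be the charge that has entered the network by time $t$.*

*(a) For every initial state,*

$$J(t)\ge\Phi(t)/d-2x_{\rm crit}-\eta t. \tag{12}$$

*(b) Let $\mathbf x(0)=0$, and let $\tau$ be the first time at which a conductance path exists. Then $\Phi(t)\le d\,(x_{\rm crit}+\delta(t))$ for every $t\le\tau$ with $\delta(t)<b$. If $\delta(\tau)<b$, then*

$$d\,(\ell-\eta\tau)\le\Phi(\tau)\le d\,(x_{\rm crit}+\delta(\tau)). \tag{13}$$

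*Proof.* (a) Put $y_e=\int_0^tv_e$ and $j_e=\int_0^tg_ev_e$. By (K1), $|j_e|\le J$. Integrating (4) gives $|y_e|\le J+2x_{\rm crit}+\eta t$. Summing along a shortest path, where $\sum y_e=\Phi$, gives (12). From rest, $2x_{\rm crit}$ can be replaced by $x_{\rm crit}$.

(b) Until the first saturation, (3) gives $|y_e-x_e|\le\eta t$ and $|j_e-\chi(x_e)|\le\eta t$. For $t<\tau$, consider the nodes reachable from the input along edges with $x_e\ge\ell$. This set excludes the ground, and each edge leaving it has $x_e<\ell$. Summing the charge over this cut gives

$$J\le E(\chi(\ell)+\eta t),\qquad\text{hence}\qquad|\chi(x_e)|\le J+\eta t\le\delta(t)\quad\text{for all }e.$$

Since $\chi(x_{\max})\ge b$, no junction saturates while $t\le\tau$ and $\delta(t)<b$. Combining the bound on $J$ with the from-rest version of (12) gives the upper bound on $\Phi$.

At time $\tau$, the conductance path has at least $d$ edges, and each has $y_e\ge\ell-\eta\tau$. This gives the lower bound, which is trivial if $\ell<\eta\tau$. ∎

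For sharp junctions and $\eta/A\to0$, the path thus forms at flux $d\,x_{\rm crit}$, whatever the rest of the graph looks like. Under a DC bias $A$, the intrinsic timescale is

$$\tau\sim\frac1{\omega_c},\qquad\omega_c=\frac{A}{d\,x_{\rm crit}}. \tag{14}$$

Under a sinusoidal input, the path forms in the first half-cycle if $\omega<2\omega_c$, and does not if $\omega>2\omega_c$. It forms at the input voltage

$$V(\tau)\sim A\sqrt{\frac{\omega}{\omega_c}\Big(2-\frac{\omega}{\omega_c}\Big)}. \tag{15}$$

By (5), this voltage multiplies the intrinsic response to the switching event. It is largest at $\omega=\omega_c$, when the event falls on the crest of the input. This is an exact form of the timescale matching proposed in [1].

### B. Resonance and Computation

**Existence of resonance.** Under sustained driving, the network does not return to rest and may be chaotic [1], [2]. The next result covers all solutions.

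Call the graph *balanced* if, at each internal node and for each $c>0$, the numbers of entering and leaving edges with $p_e=c$ are equal. Chains are balanced. A single internal node with an odd number of edges having $p_e>0$ makes a graph unbalanced. Define

$$m=\min_{p_e>0}p_e,\qquad n=\sum_ep_e,\qquad V_1=\frac{2\eta}m\Big(1+\frac{4n}{m^2}\Big),\qquad\varphi_1=\frac{4x_{\max}}m+\frac{16\,n\,x_{\rm crit}}{m^3}.$$

**Theorem 2.** *(a) For all $A$ and $\omega$, every half-cycle of every solution satisfies*

$$a\le\min\Big\{2\sqrt{V_1^2+2A\omega\varphi_1},\ \ \frac{\kappa EA\,(2A+\pi\eta)}{\omega}\Big\}. \tag{16}$$

*(b) If the graph is unbalanced, there are constants $h,c_1,c_2,A_0>0$ such that the following holds for $A\ge A_0$. At $\omega=A/\varphi_1$, every solution has $a\ge hA$ in every half-cycle after the first. For $\omega\notin[c_1A,c_2A]$, every solution has $a\le hA/2$ in every half-cycle.*

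*(c) If the graph is balanced, the solution from rest has $a=0$ for every input.*

*Proof.* (a) By (K1), each state varies by at most $(2A+\pi\eta)/\omega$ in a half-cycle. The second bound in (16) follows from (K3) and (6).

For the first bound, let $D=\sum_{p_e>0}(1-g_e)$. If $D=0$, then $G\mathbf p=\mathbf p$, so $\mathbf P=\mathbf p$. By (K3), it follows that $|P_k-p_k|\le\sum_{p_e>0}\ln(1/g_e)$. This is at most $2D$ when $D\le\frac12$. Since also $|P_k-p_k|\le2$, in all cases

$$|P_k-p_k|\le4D.$$

The vector $\mathbf P-\mathbf p\in\operatorname{ran}B$ is orthogonal to both $\mathbf p$ and $G\mathbf P$. Together with (K2), this gives

$$\sum_ep_e(1-g_e)P_e=|\mathbf p|^2-\mathbf P^\top G\mathbf P\ge|\mathbf p|^2-\mathbf p^\top G\mathbf p\ge m^2D.$$

Multiply by $V\ge0$ and integrate using (4). On any interval of duration $t$,

$$m^2\int VD\le n\,(2x_{\rm crit}+\eta t). \tag{17}$$

Now let $f=\max_{p_e>0}(x_{\max}-x_e)$. While $f>0$, a maximizing junction is below its upper bound, so $\dot f\le-mV+4VD+\eta$ almost everywhere. Consider an interval of duration $t$ and flux $\Phi$ on which $f>0$ and $V\ge V_1$. At its end, by (17) and $V_1t\le\Phi$,

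$$0<f\le2x_{\max}-m\Phi+\frac{4n}{m^2}(2x_{\rm crit}+\eta t)+\eta t\le\frac m2(\varphi_1-\Phi).$$

Hence $f$ reaches zero within flux $\varphi_1$. It then stays zero while $V\ge V_1$, because $v_e=p_eV\ge mV_1>V_{\rm set}$ on the edges concerned. The same argument with $\eta=0$ shows that every DC run saturates these edges within flux $\varphi_1$.

Put $V_2^2=V_1^2+2A\omega\varphi_1$ and suppose $V_2<A$. On the rising part of the sine, $d(V^2)/d\Phi=2A\omega\cos\omega t\le2A\omega$. The flux supplied between $V=V_1$ and $V=V_2$ is therefore at least $\varphi_1$. Consequently

$$f=0\ \text{ and }\ \mathbf P=\mathbf p\qquad\text{whenever }V\ge V_2. \tag{18}$$

In (6), the increments $\Delta_cP_e$ vanish for $c\ge V_2$ and are at most $2$ in magnitude otherwise. Thus $a\le2V_2$. If $V_2\ge A$, this bound follows directly from $a\le2A$.

(b) Take $\lambda=1/\varphi_1$, so that a half-cycle supplies flux $2\varphi_1$. By Lemma 1, every half-cycle after the first starts within $O(\eta/A)$ of the compact set

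$$Z=\{\mathbf x:\ x_e=-x_{\max}\text{ whenever }p_e>0\}.$$

Suppose that $\alpha(\lambda;\mathbf x^0)=0$ for some $\mathbf x^0\in Z$. Then $\mathbf P$ is constant along the DC run and equal to its initial value $\mathbf p$. Hence $g_e=g(p_e\varphi-x_{\max})$ whenever $p_e>0$. Subtracting $B^\top G\mathbf p=0$ from $B^\top\mathbf p=0$ gives, at each internal node $i$,

$$\sum_eB_{ei}\,p_e\,\big[1-g(p_e\varphi-x_{\max})\big]=0\qquad(0\le\varphi\le2\varphi_1).$$

For $p_e=c>0$, the support of the bracket ends at $\varphi=(x_{\max}+x_{\rm crit})/c<2\varphi_1$. Brackets with different values of $c$ are therefore linearly independent. Their coefficients must vanish separately, so the graph is balanced, a contradiction.

Thus $\alpha(\lambda;\cdot)$ has a positive minimum $2h$ on $Z$, and Lemma 1 gives $a\ge hA$ for large $A$. Dividing (16) by $A$ supplies $c_1$ and $c_2$.

(c) Let each junction evolve from rest under the voltage $p_eV(t)$. Edges with equal $p_e$ then have equal conductance, so balance gives $B^\top G\mathbf p=0$. This is therefore the network solution, and $\mathbf P\equiv\mathbf p$. ∎

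On an unbalanced graph, the time-averaged spike amplitude thus peaks at a frequency of order $A$ and with a height of order $A$. This holds whichever initial states are used in the frequency sweep.

**The resonance curve.** By Lemma 1, the curve is given by (9) once the state at the start of a half-cycle is known. Let $\varphi_0$ be the first flux at which some $|X_e|$ reaches $x_{\max}$, and let $\mathbf 1$ be the vector of ones.

**Theorem 3.** *(a) Rising flank. Suppose that all $p_e>0$, after deleting edges that can never carry current. Let $\varphi_s\le\varphi_1$ be the least flux that takes every DC run to $x_{\max}\mathbf 1$. For $\lambda\le2/\varphi_s$, every solution satisfies*

$$a=A\,\alpha(\lambda;-x_{\max}\mathbf 1)+O(\eta)$$

*in every half-cycle after the first. On an unbalanced graph, this $\alpha$ is strictly increasing for $\lambda\le1/\varphi_s$ and is asymptotic to a positive multiple of $\sqrt\lambda$ as $\lambda\to0$.*

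*(b) Falling flank. On any graph, for $\lambda>1/\varphi_0$ and large $A$, there is a symmetric response with*

$$a=A\,\alpha(\lambda;-\mathbf X(1/\lambda))+O(\eta).$$

*This $\alpha$ is nonincreasing in $\lambda$. Moreover $\varphi_0\le d\,x_{\max}$, and $\varphi_0\ge d\,\ell$ if $E\chi(\ell)<b$.*

*(c) Whole curve. Suppose that the graph is series-parallel with the electrodes as terminals. For each $\lambda>0$, every symmetric response satisfies, as $A\to\infty$,*

$$a=A\,\alpha(\lambda;-\mathbf x^\lambda)+o(A),\qquad x^\lambda_e=\min\{x_{\max},X_e(1/\lambda)\}.$$

*Proof.* (a) Each half-cycle ends within $O(\eta/A)$ of the saturated state, so the formula follows from Lemma 1. Along the DC run, $d\mathbf P$ is supported in $[0,\varphi_s]$. It is nonzero on an unbalanced graph, by the proof of Theorem 2(b).

For $\lambda<\lambda'\le1/\varphi_s$, the ratio $w_\lambda/w_{\lambda'}$ is monotone on $[0,\varphi_s]$ and has maximum less than $1$. Applying (6) with this ratio as the weight and $df=w_{\lambda'}\,dP_e$ gives strict monotonicity. Finally, $w_\lambda/\sqrt\lambda\to\sqrt{2\varphi}$ uniformly on $[0,\varphi_s]$, which gives the square-root law.

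(b) For $|\phi|\le1/\lambda<\varphi_0$, the state $\mathbf X(\phi)$ lies strictly within the bounds. For large $A$, so does the response of Lemma 2, which therefore solves the original model. Lemma 1 gives its amplitude.

The corresponding DC run is $\mathbf X(\phi)$ for $|\phi|\le1/\lambda$, with weight $\sqrt{1-\lambda^2\phi^2}$. For $\lambda>\lambda'$, the ratio of the two weights is at most $1$ and decreases with $|\phi|$. Monotonicity follows from (6) as in (a).

Along a shortest path, $\sum X_e(\varphi)=\varphi$, so $\varphi_0\le d\,x_{\max}$. The lower bound on $\varphi_0$ follows from the proof of Theorem 1(b) with $\eta=0$.

(c) Induction on the series and parallel compositions shows that $P_e>0$ for all conductances. Let $-\mathbf x^*$ be a limit point of the starting states as $A\to\infty$. By (10), $\mathbf x^*=\boldsymbol\xi(2/\lambda;-\mathbf x^*)$. Along this run, set

$$\mathbf y=\tfrac12\int_0^{2/\lambda}\mathbf P\,d\varphi,\qquad\mathbf j=\tfrac12\int_0^{2/\lambda}G\mathbf P\,d\varphi.$$

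Then $\mathbf y\in\mathbf s/\lambda+\operatorname{ran}B$ and $B^\top\mathbf j=0$, while (4) gives $\mathbf y-\mathbf j=\psi(\mathbf x^*)$.

Each $\xi_e$ is nondecreasing, so $x_e^*=\min\{x_{\max},2y_e-x_e^*\}$. Equivalently, $x_e^*=\min\{x_{\max},y_e\}$. Thus $\psi(\mathbf x^*)=\psi(\mathbf y)$ and $\mathbf j=\chi(\mathbf y)$. By (8), $\mathbf y=\mathbf X(1/\lambda)$, so $\mathbf x^*=\mathbf x^\lambda$. Continuity of $\alpha$ completes the proof. ∎

The doubling argument in (c) is analogous to Masing's rule in cyclic plasticity [14].

Both flanks rise toward the interval $A/\varphi_s\le\omega\le A/\varphi_0$. For sharp junctions with $x_{\max}=1.5\,x_{\rm crit}$, as in [1], the upper end lies between $\frac23\omega_c$ and $\omega_c$ on every graph.

Without the bounds on the state, the argument for (b) applies at every $\lambda$, and the limiting curve never rises. At large amplitude, the sustained resonance is therefore caused by saturation. It does not require the decay term in (2).

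On series-parallel graphs, the frequency at which the last switching event meets the crest of the input has a closed form. It requires only the uniform network.

**Corollary.** *In the setting of Theorem 3(c), let $\sigma_e=[x_{\rm crit}-\psi_c(\Pi\mathbf 1)_e]/p_e$. For $1/\lambda>\max_e\sigma_e$, the last junction in the limiting response switches on at flux*

$$\varphi_{\rm end}=\max_e\,\min\{2\sigma_e+b/p_e,\ \sigma_e+1/\lambda\}. \tag{19}$$

*The input voltage at this event attains its maximum value $A$ at*

$$\omega^*=\frac{A}{\max_{e:\,\sigma_e>0}\,(2\sigma_e+b/p_e)}. \tag{20}$$

*Proof.* The vector $\mathbf p/\lambda+\psi_c\Pi\mathbf 1$ has entries $x_{\rm crit}+p_e(1/\lambda-\sigma_e)>x_{\rm crit}$. It satisfies (8), so it equals $\mathbf X(1/\lambda)$. Hence

$$x_e^\lambda=x_{\rm crit}+\min\{b,\ p_e(1/\lambda-\sigma_e)\}.$$

Kirchhoff's laws give $\mathbf P=\mathbf p+\Pi(\mathbf P-G\mathbf P)$. Between flux $0$ and $\varphi_{\rm end}$, every $\psi(\xi_e)$ goes from $-\psi_c$ to $\psi_c$. By (4), the flux received by edge $e$ is then

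$$p_e\varphi_{\rm end}+2\psi_c(\Pi\mathbf 1)_e=p_e(\varphi_{\rm end}-2\sigma_e)+2x_{\rm crit}.$$

This is at least $x_e^\lambda+x_{\rm crit}$ for every edge, with equality for the last one to switch. That proves (19).

The crest corresponds to $\varphi_{\rm end}=1/\lambda$. Terms in (19) with $\sigma_e\le0$ never exceed $1/\lambda$. A term with $\sigma_e>0$ is below, at or above $1/\lambda$ according as $2\sigma_e+b/p_e$ is. Such terms exist, since $\sum_ep_e^2\sigma_e=n\,x_{\rm crit}>0$. This gives (20). ∎

For example, if all paths between the electrodes have $d$ edges, then $\Pi\mathbf 1=\mathbf 1-d\,\mathbf p$. For sharp junctions, (20) becomes $\omega^*=A/(2d\,x_{\rm crit}+b/m)$.

**Occurrence of conduction.** It is also asked in [1] how fast the network can be driven while leaving time for a path to form. Define

$$\omega_-=\frac{A/d-\pi\eta/2}{x_{\rm crit}},\qquad\omega_+=\frac{A/d+\pi\eta/2}{\ell}. \tag{21}$$

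Both are asymptotic to $\omega_c$ for sharp junctions at large amplitude.

**Theorem 4.** *On every graph:*

*(a) If $\omega<\omega_-$, every solution passes a charge $J\ge2x_{\rm crit}(\omega_-/\omega-1)$ in every half-cycle.*

*(b) If $\omega>\omega_+$ and $\delta(\pi/2\omega)<b$, there is a symmetric response that never contains a conductance path and passes a charge $J\le2\delta(\pi/2\omega)$ per half-cycle.*

*Proof.* Part (a) is (12) with $\Phi=2A/\omega$ and $t=\pi/\omega$.

For (b), take the response of Lemma 2. On a path of $k\ge d$ edges, (11) gives $\sum x_e\le A/\omega+k\nu<k\ell$. No conductance path can therefore exist.

At the end of a positive half-cycle, $\mathbf j$ is a flow of value $J/2$. The cut used in Theorem 1 gives $J/2\le E(\chi(\ell)+\nu)$. By (K1), $|j_e|\le J/2$ at all times, so $|\chi(x_e)|\le J/2+\nu\le\delta(\pi/2\omega)<b$. The response never saturates and hence solves the original model. ∎

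Unless the electrodes are joined at some time by junctions with $|x_e|\ge\ell$, the charge per half-cycle is at most $2Eg(\ell)A/\omega$. For sharp junctions, (a) therefore forces such a connection in every half-cycle. In a symmetric response, each of its junctions also passes through $x_e=0$ in every half-cycle. These connections are thus broken and remade at rate $\omega/\pi$ up to $\omega_c$, beyond which an insulating response exists.

**Computation.** Equation (18) has two consequences for the sine-to-triangle task of [1].

First, if all $p_e>0$ and $V_2<A$, every solution has the same state at the first crest. The response is then periodic from that time onward, so chaos requires $\omega\ge(A^2-V_1^2)/(2A\varphi_1)$.

Second, all node voltages are proportional to $V$ while $|V|\ge V_2$. On that part of the cycle, any linear readout is a sinusoid plus a constant. A unit triangle wave has mean square $1/3$ and fundamental amplitude $8/\pi^2$. As $V_2/A\to0$, the accuracy $1-\text{RNMSE}$ is therefore at most

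$$1-\sqrt{1-96/\pi^4}+o(1)\approx0.88.$$

This holds for every graph and every choice of readout weights. A strongly but slowly driven network gains nothing over a resistor on this task.

**Scope.** With $A=0.5$ V and $x_{\rm crit}=0.01$ Vs, (14) gives $\omega_c/2\pi\approx(8/d)$ Hz. For $d$ near ten, this is of the order of the 0.2–1 Hz reported in [1]. The comparison is only indicative, because $d$ is not stated there and the error terms above are not small at that amplitude.

Three questions remain open here:

- the exact curve between the two flanks on graphs that are not series-parallel;
- the stability of the symmetric responses in Theorems 3(b), 3(c) and 4(b);
- the precise frequency of optimal RC performance.

## IV. Conclusion

Resonance of spike amplitude holds on every unbalanced graph of threshold junctions at large drive, for every initial state. The input traces a semicircle as a function of flux, so a switching event is amplified most when its flux is reached at the crest. Weighting the DC response by this semicircle gives both flanks of the resonance curve, and the whole curve on series-parallel graphs.

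The intrinsic timescale can also be calculated. For sharp junctions at large drive it is $d\,x_{\rm crit}/A$, and the graph enters only through the distance between the electrodes. Its inverse is both the resonant frequency of the first path-forming event and the cutoff for forced periodic conduction.
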